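# Absence of shocks for the 1D Euler–Poisson system: a short proof by conservation of energy along rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Han and Zhang proved that small, smooth, localized solutions of the one-dimensional Euler–Poisson system for electrons are global and decay like $t^{-1/2}$. We give a short proof of their theorem at full strength. The sharp decay is deduced in physical space from the local conservation of energy. No dispersive estimate, analysis of cubic resonances or asymptotic equation is needed.

## 1. Introduction

The electron Euler–Poisson system with pressure $n^3/3$ is
$$n_t+(nv)_x=0,\qquad v_t+vv_x+nn_x=E,\qquad E_x=n-1 .$$
For fields vanishing at infinity it reads
$$E_t=-v-vE_x,\qquad v_t=E-E_{xx}-vv_x-E_xE_{xx}. \tag{1}$$
Write $\partial=\partial_x$, $\Lambda=(1-\partial^2)^{1/2}$ and $\Gamma=t\partial_x+x\partial_t$. As in [GHZ], put $U=\frac12(E,-\Lambda^{-1}v)$. All solutions are real.

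**Theorem.** *There are absolute constants $\varepsilon_*,C>0$ with the following property. If*
$$\|U(0)\|_{H^{300}}+\|xU(0)\|_{H^{16}}\le\varepsilon\le\varepsilon_*,$$
*then (1) has a unique global solution with $U\in C([0,\infty);H^{300})$, and*
$$\|U(t)\|_{H^{300}}+\|\Gamma U(t)\|_{H^{15}}\le C\varepsilon(1+t)^{C\varepsilon^2},\qquad \|U(t)\|_{W^{25,\infty}}\le C\varepsilon(1+t)^{-1/2}.$$

Given $0<p_0<10^{-3}$, choose $\varepsilon$ with $C\varepsilon^2\le p_0$. This gives Theorem 1.1 of [GHZ], with the same indices $N=300$ and $N_1=15$. The additional hypothesis made there on $\widehat{U(0)}$ is not used.

### Previous results

The proof in [GHZ] is the only proof of this theorem known to me. It constructs matrix-valued paradifferential normal forms and proves separate energy estimates for $U$, $\Gamma U$ and $xU$. It then obtains decay from a further normal form, a refined dispersive estimate, a dyadic analysis of all cubic interactions, and a logarithmic phase correction.

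There are related results for one-dimensional Klein–Gordon equations.

- Delort [D] proved global existence for quasilinear equations under a null condition, for compactly supported data.
- Stingo [St] allowed mildly decaying data, for cubic nonlinearities.
- Lindblad and Soffer [LS] gave a short argument for the semilinear cubic equation.
- Huang, Ifrim and Tataru [HIT] proved cubic energy estimates for general quasilinear equations by paradifferential methods. They obtained a lifespan $\varepsilon^{-4}$ for nonlocalized data.

The global results above, like the wave packet method [IT], obtain sharp decay by deriving an asymptotic ordinary differential equation and examining its resonant cubic term.

### What is new

The contribution is the proof, which has two parts.

1. **Decay from the conservation law (Section 4).** The energy lying to the left of a ray $x=ct$ converges at a polynomial rate. The bound on $\Gamma U$ makes a rescaled energy density Hölder continuous in $c$. Interpolating between these facts shows that this density converges too, which gives the sharp decay. Because the conservation law is exact, all nonlinear terms in this argument can be estimated by their absolute values.

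2. **One energy computation (Section 3).** In Riemann invariants, only one type of cubic term threatens a loss of derivatives, and an explicit multiplicative weight removes it. A single lemma removes all other cubic terms. The computation treats $U$ and $\Gamma U$ together, and no estimate for $xU$ is needed.

The paper [GHZ] also proves modified scattering. That statement is not part of its Theorem 1.1, and we neither use nor reprove it.

Several ingredients are borrowed. The field $\Gamma$ and the energy density on hyperboloids come from Klainerman [Kl]. Normal forms are due to Shatah [Sh], and applying them to the energy is the modified energy method [HITW]. The multiplier bound (8), proved below, is a form of [GHZ, Lemma B.1]. That energy travels along rays at the group velocity is a classical principle [W]. The term $EE_x/2$ in Section 4 is modelled on the "improved" stress tensor of [CCJ].

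### Classical tools

We use the embedding $H^1\subset L^\infty$, the boundedness of $\Lambda^{-1}$ on $L^\infty$ (its kernel is integrable), and the following facts.

- *Moser's inequality* [M, Ch. 2]. With $J=j_1+\dots+j_n$,
$$\|\partial^{j_1}f_1\cdots\partial^{j_n}f_n\|_2\lesssim\sum_i\|f_i\|_{H^J}\prod_{l\ne i}\|f_l\|_\infty .$$
- *The Landau–Kolmogorov inequality.* On $\mathbb R$, $\|\partial^jf\|_\infty\lesssim\|f\|_\infty^{1-j/n}\|\partial^nf\|_\infty^{j/n}$ for $0\le j\le n$.
- *Local theory* [Ka], [M, Ch. 2]. A smooth quasilinear symmetric hyperbolic system on $\mathbb R$ that admits the zero solution has a unique maximal solution in $C([0,T^*);H^s)$ for data in $H^s$, $s\ge2$. If $T^*<\infty$, the $W^{1,\infty}$ norm of the solution is unbounded. Data in $C_c^\infty$ give smooth solutions with compact support in $x$.

## 2. Riemann invariants

Set
$$a_\pm=v\pm E_x,\qquad q=vE_x=\tfrac14(a_+^2-a_-^2),\qquad L_\pm=\partial_t\pm\partial,\qquad P=L_+L_-+1 .$$
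Then $v=\frac12(a_++a_-)$, and (1) becomes
$$L_\pm a_\pm=E-a_\pm\partial a_\pm,\qquad E_t=-v-q. \tag{2}$$
This is a diagonal, hence symmetric, hyperbolic system for $V=(E,a_+,a_-)$. It implies $\partial_t(a_+-a_--2E_x)=0$. So it is equivalent to (1) for data satisfying $2E_x=a_+-a_-$, which we always assume.

We use the commutation rules
$$\Gamma\partial^j=\partial^j\Gamma-j\partial^{j-1}\partial_t,\qquad \partial_t\Gamma=\Gamma\partial_t+\partial,\qquad L_\pm(\Gamma\mp1)=\Gamma L_\pm,\qquad P\Gamma=\Gamma P. \tag{3}$$

Define
$$\delta(t)=\|V(t)\|_{W^{25,\infty}},\qquad X(t)=\|V(t)\|_{H^{299}}+\|\Gamma V(t)\|_{H^{14}},$$
so that $\delta\lesssim X$. Until Section 5, $V$ is a smooth solution, compactly supported in $x$, with $\delta\le1$. The letters $w,w'$ denote arbitrary components of $V$. All implicit constants are absolute.

It is convenient to name two kinds of bounds. We write

- $f\in\mathcal L$ if $\|f\|_{W^{4,\infty}}+\|f_t\|_{W^{4,\infty}}\lesssim\delta$ and $\|Pf\|_{W^{4,\infty}}\lesssim\delta^2$;
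- $g\in\mathcal H^s$ if $\|g\|_{H^s}+\|g_t\|_{H^{s-1}}\lesssim X$ and $\|Pg\|_{H^{s-2}}\lesssim\delta X$.

Clearly $\mathcal H^s\subset\mathcal H^{s-1}$, and $\partial$ maps $\mathcal H^s$ to $\mathcal H^{s-1}$.

**Lemma 1.** *We have $w\in\mathcal H^{299}$ and $w_t\in\mathcal H^{298}$. Moreover $\partial^jw\in\mathcal L$ for $j\le19$, and $\Gamma\partial^jw\in\mathcal H^{14-j}$ for $j\le14$.*

*Proof.* Since $L_\mp E=-a_\pm-q$, we have
$$Pa_\pm=-q-L_\mp(a_\pm\partial a_\pm),\qquad PE=a_+\partial a_+-L_+q .$$
Eliminate time derivatives using (2). Then $w_t$, $w_{tt}$, $Pw$ and $Pw_t$ become linear combinations of monomials in $V$ and its $x$-derivatives. These monomials contain at most $1,2,2,3$ derivatives, respectively. In $Pw$ and $Pw_t$ they have degree at least two.

A monomial $N$ of degree $n$ containing $d\le3$ derivatives satisfies
$$\|N\|_{W^{25-d,\infty}}\lesssim\delta^n,\qquad \|N\|_{H^{299-d}}\lesssim\delta^{n-1}X,\qquad \|\Gamma N\|_{H^{14-d}}\lesssim\delta^{n-1}X .$$
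The first bound is Leibniz' rule and the second is Moser's inequality. For the third, estimate the factor carrying $\Gamma$ in $L^2$, using (3), and the other factors in $L^\infty$. The lemma follows from these bounds and (3). ∎

## 3. The energy estimate

**Proposition 2.** *If $\delta$ stays below a small absolute constant on $[0,t]$, then*
$$X(t)\lesssim X(0)\exp\Big(C\int_0^t\delta(s)^2\,ds\Big). \tag{4}$$

Call a function of time *negligible* if it has the form
$$B'(t)+O(\delta^2X^2)\qquad\text{with}\qquad B=O(\delta X^2). \tag{5}$$
Call a function of $(t,x)$ *good* if it is a linear combination of products of the two types
$$fg\quad(f\in\mathcal L,\ g\in\mathcal H^1),\qquad\qquad \partial^jw\,\partial^lw'\quad(j,l\le298,\ j+l\le300). \tag{6}$$
A good function $R$ satisfies $\|R\|_2\lesssim\delta X$. For the second type with $j,l\ge1$, this is Moser's inequality applied to $w_x$ and $w'_x$. The other cases are immediate.

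**Lemma 3.** *If $R$ is good and $h\in\mathcal H^0$, then $\int Rh\,dx$ is negligible.*

*Proof.* Write $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and
$$T_m(f,g,h)=\frac1{4\pi^2}\iint m(\xi,\eta)\hat f(\xi)\hat g(\eta)\hat h(-\xi-\eta)\,d\xi\,d\eta ,$$
so that $T_1(f,g,h)=\int fgh$. We claim that
$$T_\mu(f,g,h)\text{ is negligible if }|\mu|+|\partial_\xi\mu|\lesssim1,\ f\in\mathcal L,\ g\in\mathcal H^1,\ h\in\mathcal H^0. \tag{7}$$

Taking $\mu=1$ covers the first type in (6). For the second type, the symbol
$$\mu(\xi,\eta)=\frac{(i\xi)^j(i\eta)^l}{\langle\xi\rangle^2\langle\eta\rangle^{298}+\langle\xi\rangle^{298}\langle\eta\rangle^2}$$
and its gradient are bounded. With $\mu^*(\xi,\eta)=\mu(\eta,\xi)$,
$$\int\partial^jw\,\partial^lw'\,h=T_\mu(\Lambda^2w,\Lambda^{298}w',h)+T_{\mu^*}(\Lambda^2w',\Lambda^{298}w,h).$$
Even powers of $\Lambda$ are differential operators, so (7) applies by Lemma 1. It remains to prove (7).

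*A multiplier bound.* Write $m(\xi,\eta)=\int e^{iy\xi}\kappa(y,\eta)\,dy$, and let $\kappa(y,D)$ be the Fourier multiplier with symbol $\kappa(y,\cdot)$. Then
$$T_m(f,g,h)=\iint f(x+y)\,[\kappa(y,D)g](x)\,h(x)\,dx\,dy .$$
By Cauchy–Schwarz and Plancherel,
$$\int\|\kappa(y,D)g\|_2\,dy\lesssim\Big(\iint\langle y\rangle^2|\kappa(y,\eta)|^2|\hat g(\eta)|^2\,dy\,d\eta\Big)^{1/2}.$$
Hence
$$|T_m(f,g,h)|\lesssim\sup_\eta\|m(\cdot,\eta)\|_{H^1}\,\|f\|_\infty\|g\|_2\|h\|_2. \tag{8}$$

*Division by the phase.* For signs $\alpha,\beta,\gamma$, let $\Phi=\alpha\langle\xi\rangle+\beta\langle\eta\rangle+\gamma\langle\xi+\eta\rangle$. If $\beta=-\gamma$, then $|\Phi|\ge\langle\xi\rangle-|\xi|$. If $\beta=\gamma$, the triangle inequality for the vectors $(1,-\eta)$ and $(1,\xi+\eta)$ gives $|\Phi|\ge\sqrt{4+\xi^2}-\langle\xi\rangle$. In both cases $|\Phi|\ge1/(2\langle\xi\rangle)$. Also $|\partial_\xi\Phi|\le2$.

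Thus $m=\mu/\Phi$ satisfies $|m|+|\partial_\xi m|\lesssim\langle\xi\rangle^2$. For $s=0,1$, the symbol $m\langle\xi\rangle^{-4}\langle\xi+\eta\rangle^s\langle\eta\rangle^{-s}$ and its $\xi$-derivative are therefore $O(\langle\xi\rangle^{-1})$. By (8),
$$|T_m(f,g,h)|\lesssim\|f\|_{W^{4,\infty}}\|g\|_{H^s}\|h\|_{H^{-s}},\qquad s=0,1. \tag{9}$$

*The normal form.* Split $f=f^++f^-$, where $f^\pm=\frac12(f\pm i\Lambda^{-1}f_t)$. Then
$$\partial_tf^\pm=\mp i\Lambda f^\pm\pm\tfrac i2\Lambda^{-1}Pf .$$
Split $g$ and $h$ in the same way, and let $B=T_m(f^\alpha,g^\beta,h^\gamma)$. By (9), $B=O(\delta X^2)$. Moreover,
$$\begin{aligned}B'={}&-iT_\mu(f^\alpha,g^\beta,h^\gamma)+\tfrac{i\alpha}2T_m(\Lambda^{-1}Pf,g^\beta,h^\gamma)\\&+\tfrac{i\beta}2T_m(f^\alpha,\Lambda^{-1}Pg,h^\gamma)+\tfrac{i\gamma}2T_m(f^\alpha,g^\beta,\Lambda^{-1}Ph).\end{aligned}$$
The last three terms are $O(\delta^2X^2)$, by (9) with $s=0,0,1$ respectively. Summing over the signs proves (7). ∎

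*Proof of Proposition 2.* Let $Z$ be one of the operators $\partial^k$ $(0\le k\le299)$ or $\Gamma\partial^k$ $(0\le k\le14)$. Put $\varphi=ZE$, and put
$$z_\pm=\partial^ka_\pm\qquad\text{or}\qquad z_\pm=(\Gamma\mp1)\partial^ka_\pm,$$
respectively. Lemma 1 gives $z_\pm\in\mathcal H^0$. Since $2E_x=a_+-a_-$, it also gives $\varphi\in\mathcal H^1$. By (2) and (3),
$$L_\pm z_\pm=\varphi-Z(a_\pm\partial a_\pm),\qquad \varphi_t=-\tfrac12(z_++z_-)-Zq. \tag{10}$$

**Step 1: the nonlinear terms.** Dropping the subscript $\pm$, we claim that
$$Z(aa_x)=az_x+(k+1)a_xz+R\qquad\text{with $R$ good.} \tag{11}$$
For $Z=\partial^k$ with $k\ge2$, Leibniz' rule leaves in $R$ only products $\partial^ja\,\partial^la$ with $j+l=k+1$ and $j,l\le k-1$. For $k=0,1$, we have $R=-a_x\partial^ka$. In both cases $R$ is good.

For $Z=\Gamma\partial^k$,
$$Z(aa_x)=\sum_{j=0}^{k+1}\binom{k+1}{j}\,\partial^ja\;\Gamma\partial^{k+1-j}a .$$
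The terms with $j\ge2$ are of the first type in (6). In the other two terms, substitute
$$\Gamma\partial^ka=z\pm\partial^ka,\qquad \Gamma\partial^{k+1}a=z_x\pm\partial^{k+1}a-\partial^ka_t .$$
The resulting products that do not contain $z$ are again of the first type. This proves (11).

Similarly, $Zq$ is a linear combination of good products and of products $fh$ with $f\in\mathcal L$ and $h\in\mathcal H^0$. Since $f\varphi$ is good, Lemma 3 shows that $\int\varphi\,Zq$ is negligible.

Let $\mathcal E_Z=\int(z_+^2+z_-^2+2\varphi^2)\,dx$. The linear terms of (10) cancel in $\mathcal E_Z'$. By (11), Lemma 3 and one integration by parts,
$$\mathcal E_Z'=-(2k+1)\sum_\pm\int(\partial a_\pm)\,z_\pm^2\,dx+\text{negligible}. \tag{12}$$

**Step 2: the remaining term.** Define
$$\psi_\pm=\pm2\partial^2a_\pm-E_x\in\mathcal L .$$
By (2),
$$L_\pm\psi_\pm=\pm2E_{xx}+v_x\mp E_{xx}+O(\delta^2)=\partial a_\pm+O(\delta^2).$$
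Dropping the subscript again, we obtain
$$\begin{aligned}\frac d{dt}\int\psi z^2&=\int(L\psi)z^2+2\int\psi z\,\big(\varphi-az_x-(k+1)a_xz-R\big)\\&=\int a_xz^2+2\int\psi\varphi z+O(\delta^2X^2),\end{aligned}$$
where we used $-2\int\psi azz_x=\int(\psi a)_xz^2$. The product $\psi\varphi$ is good, and $\int\psi z^2=O(\delta X^2)$. So $\int a_xz^2$ is negligible. By (12), $\mathcal E_Z'$ is negligible.

**Step 3: conclusion.** Let $\mathcal E=\sum_Z\mathcal E_Z$. For $Z=\Gamma\partial^k$, the vector $(\varphi,z_+,z_-)$ differs from $\partial^k\Gamma V$ by $O(\|V\|_{H^{299}})$ in $L^2$. Hence $\mathcal E\approx X^2$.

We have shown that $\mathcal E'$ has the form (5). Taking real parts, we may assume that $B$ is real. For small $\delta$ we then have $\mathcal E-B\approx X^2$ and $(\mathcal E-B)'\lesssim\delta^2(\mathcal E-B)$. Gronwall's inequality gives (4). ∎

## 4. Sharp decay from conservation of energy

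Fix $p=10^{-3}$.

**Proposition 4.** *Let $K\ge1$ and $K^2\varepsilon\le1$. Suppose that for $1\le t\le T$,*
$$\delta(t)\le K\varepsilon t^{-1/2},\qquad X(t)\lesssim\varepsilon t^p .$$
*Then $\delta(t)\lesssim K^{1/2}\varepsilon t^{-1/2}$ on $[1,T]$, with a constant independent of $K$, $\varepsilon$ and $T$.*

*Proof.* Write
$$c=x/t,\qquad \sigma=1-c^2,\qquad A=K\varepsilon^2,\qquad w_j=\partial^{2j}w .$$
The hypotheses give
$$\delta^2\le\varepsilon t^{-1},\qquad \delta^3+\delta X/t\lesssim At^{p-3/2}. \tag{13}$$
Step 1 is the main point. Steps 2–4 deal with the light cone and with higher derivatives.

**Step 1: the rescaled energy density converges along rays.** Multiply the equations (2) by $\frac12a_\pm\pm\frac14a_\pm^2$ and by $E$, respectively, and add. This gives the exact conservation law $e_t+F_x=0$, where
$$e=\frac{E^2}2+\sum_\pm\Big(\frac{a_\pm^2}4\pm\frac{a_\pm^3}{12}\Big),\qquad F=\sum_\pm\Big(\pm\frac{a_\pm^2}4+\frac{a_\pm^3}4\pm\frac{a_\pm^4}{16}\Big).$$
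In particular, $e=\frac12(E^2+E_x^2+v^2)+O(\delta^3)$ and $F=vE_x+O(\delta^3)$. Define
$$I=e-cF,\qquad M(t,x)=\int_{-\infty}^xe(t,x')\,dx'-\tfrac12EE_x .$$

Since $\partial_x+c\partial_t=\Gamma/t$, the conservation law gives the exact identities
$$I_x=\frac{\Gamma e-F}t,\qquad M_x+cM_t=I-\frac{\Gamma(EE_x)}{2t}. \tag{14}$$
Using (1), we also find
$$\begin{aligned}M_t&=-F-\tfrac12(E_tE_x+EE_{xt})=\tfrac12(Ev_x-vE_x)+O(\delta^3),\\ M_x&=e-\tfrac12(E_x^2+EE_{xx})=\tfrac12(Ev_t-vE_t)+O(\delta^3).\end{aligned}$$
Therefore, for $|c|\le1$,
$$M_t+cM_x=\frac{E\,\Gamma v-v\,\Gamma E}{2t}+O(\delta^3). \tag{15}$$

Note that $\sigma M_x=(M_x+cM_t)-c(M_t+cM_x)$ and $\|\Gamma V\|_\infty\lesssim X$. Thus (13)–(15) yield, for $|c|\le1$,
$$|M_t+cM_x|+|\sigma M_x-I|+\|I_x(t)\|_{L^2(\mathbb R)}\lesssim At^{p-3/2}. \tag{16}$$

Parametrize the rays inside the light cone by $c=\tanh y$, $y\in\mathbb R$, and set
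$$S(t,y)=M(t,t\tanh y),\qquad J(t,y)=t\,I(t,t\tanh y).$$
Then $S_t=M_t+cM_x$ and $S_y=t\sigma M_x$. By (16) and Cauchy–Schwarz,
$$|S_t|\lesssim At^{p-3/2},\qquad |S_y-J|\lesssim At^{p-1/2},\qquad |J(t,y)-J(t,y')|\lesssim At^p|y-y'|^{1/2}. \tag{17}$$

Let $t\le s\le\min(2t,T)$ and $\ell=t^{-1/3}$. Averaging $S_y(s,\cdot)$ over $[y,y+\ell]$ and using the last two bounds in (17), we get
$$J(s,y)=\frac{S(s,y+\ell)-S(s,y)}{\ell}+O(At^{p-1/6}).$$
By the first bound in (17), the quotient differs from its value at $s=t$ by $O(At^{p-1/2}/\ell)=O(At^{p-1/6})$. Summing over dyadic time intervals gives
$$|J(t,y)-J(t_0,y)|\lesssim At_0^{\,p-1/6}\qquad(1\le t_0\le t\le T,\ y\in\mathbb R). \tag{18}$$

**Step 2: a relation between derivatives.** We claim that for all $x\in\mathbb R$ and $0\le j\le148$,
$$|\sigma w_{j+1}+c^2w_j|\lesssim(1+c^2)\,\varepsilon t^{\,p-1+j/148}. \tag{19}$$
Expanding the right-hand side verifies the identity
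$$\sigma w_{xx}+c^2w=t^{-1}(\Gamma w_x-c\,\Gamma w_t)+c^2Pw .$$
Let $G=(\sigma w_{xx}+c^2w)/(1+c^2)$. By Lemma 1, (3) and (13),
$$\|G\|_\infty\lesssim X/t+\delta^2\lesssim\varepsilon t^{p-1}.$$
The coefficients $\sigma/(1+c^2)$ and $c^2/(1+c^2)$ are bounded, and each of their $x$-derivatives is $O(1/t)$. Since $\|w\|_{W^{298,\infty}}\lesssim X$, we get $\|\partial^{296}G\|_\infty\lesssim\varepsilon t^p$.

The Landau–Kolmogorov inequality now gives $\|\partial^{2j}G\|_\infty\lesssim\varepsilon t^{p-1+j/148}$. The terms of $\partial^{2j}G$ in which a coefficient is differentiated are $O(X/t)$. This proves (19).

**Step 3: near and outside the light cone.** We claim that
$$|w_j|\lesssim\varepsilon t^{-2/3}\qquad\text{if }\ \sigma\le\tfrac12t^{-1/200}\ \text{ and }\ j\le13. \tag{20}$$

First consider the set $\{|x|\ge t\}$, where $\sigma\le0$. At a point where $|w_j(t,\cdot)|$ attains its maximum over this set, either $\sigma=0$ or $w_jw_{j+1}\le0$. In both cases $\sigma w_{j+1}w_j\ge0$, so $c^2|w_j|\le|\sigma w_{j+1}+c^2w_j|$ at that point. Since $c^2\ge1$, (19) gives (20) on this set.

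Next suppose $0\le\sigma\le\frac12t^{-1/200}$. Then $\frac12\le c^2\le1$, and (19) gives
$$|w_j|\lesssim t^{-1/200}|w_{j+1}|+\varepsilon t^{\,p-(148-j)/148}.$$
Starting from $|w_{148}|\lesssim\varepsilon t^p$, downward induction gives $|w_j|\lesssim\varepsilon t^{\,p-(148-j)/200}$. Since $135/200-p>2/3$, this proves (20).

**Step 4: the interior.** Fix a point $(t,x)$ with $\sigma>\frac12t^{-1/200}$. Follow its ray back to the time
$$t_0=\max\{1,(2\sigma)^{-200}\}\le t .$$
Then $t^{-1}\le t_0^{-1}\lesssim\sigma^{200}$.

At the point $(t_0,ct_0)$ we have $|V|\lesssim\varepsilon t_0^{-2/3}$. This follows from (20) if $t_0>1$, and from $X(1)\lesssim\varepsilon$ if $t_0=1$. Hence $|J(t_0,y)|\lesssim\varepsilon^2t_0^{-1/3}$. Since $200(\frac16-p)>33$, (18) gives
$$|J(t,y)|\lesssim At_0^{\,p-1/6}\lesssim A\sigma^{33}.$$

On the other hand,
$$I=\tfrac12E^2+\tfrac14(1-c)a_+^2+\tfrac14(1+c)a_-^2+O(\delta^3),$$
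and $1\pm c\ge\sigma/2$. Also $\delta^3\le At^{-3/2}\lesssim At^{-1}\sigma^{100}$. Therefore $\sigma|V|^2\lesssim At^{-1}\sigma^{33}$, that is,
$$|w_0|\lesssim A^{1/2}t^{-1/2}\sigma^{16}.$$

For $j\le12$, (19) gives
$$\sigma|w_{j+1}|\lesssim|w_j|+\varepsilon t^{-9/10}\lesssim|w_j|+\varepsilon t^{-1/2}\sigma^{80}.$$
By induction, $|w_j|\lesssim A^{1/2}t^{-1/2}\sigma^{16-j}$ for $j\le13$.

Together with (20), this shows that
$$\|w\|_\infty+\|\partial^{26}w\|_\infty\lesssim A^{1/2}t^{-1/2}=K^{1/2}\varepsilon t^{-1/2}.$$
The Landau–Kolmogorov inequality bounds the intermediate derivatives. ∎

## 5. Proof of the theorem

The commutator $[x,\Lambda]=\Lambda^{-1}\partial$ is bounded on every $H^s$. So the hypothesis gives
$$\|E(0)\|_{H^{300}}+\|v(0)\|_{H^{299}}+\|xE(0)\|_{H^{16}}+\|xv(0)\|_{H^{15}}\lesssim\varepsilon. \tag{21}$$
Thus $\|V(0)\|_{H^{299}}+\|xV(0)\|_{H^{15}}\lesssim\varepsilon$. Since $\Gamma V(0)=xV_t(0)$, (2) gives $X(0)\lesssim\varepsilon$.

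**Data in $C_c^\infty$.** Suppose that $\delta(t)\le K\varepsilon(1+t)^{-1/2}$ on $[0,T]$, where $K\ge1$ and $\varepsilon$ is small in terms of $K$. Proposition 2 gives
$$X(t)\lesssim\varepsilon(1+t)^{CK^2\varepsilon^2}\le\varepsilon(1+t)^p .$$
Apply Proposition 4 for $t\ge1$, and use $\delta\lesssim X$ for $t\le1$. We obtain
$$\delta(t)\le C_1K^{1/2}\varepsilon(1+t)^{-1/2}\qquad\text{on }[0,T].$$
Here $C_1\ge1$ is an absolute constant, which we take large enough that also $\delta(0)\le C_1\varepsilon$.

Fix $K=4C_1^2$. Then the assumed bound holds strictly at $t=0$, and it improves by a factor of two on any interval $[0,T]$ where it holds. By continuity and the continuation criterion, the solution is global and satisfies
$$X(t)\lesssim\varepsilon(1+t)^{C\varepsilon^2},\qquad \delta(t)\lesssim\varepsilon(1+t)^{-1/2}. \tag{22}$$

**General data.** Let $V\in C([0,T^*);H^{299})$ be the maximal solution. By truncation and mollification, approximate $(E(0),v(0))$ in the norm (21) by data in $C_c^\infty$. The corresponding solutions $V^n$ are global and satisfy (22) uniformly in $n$.

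Subtracting the equations (2) and integrating by parts gives
$$\frac d{dt}\|V^n-V\|_2^2\lesssim\big(1+\|V^n\|_{W^{1,\infty}}+\|V\|_{W^{1,\infty}}\big)\|V^n-V\|_2^2 .$$
So for each $t<T^*$ we have $V^n(t)\to V(t)$ in $L^2$, and by interpolation in $H^{298}$. By (2), $\Gamma V^n(t)\to\Gamma V(t)$ as distributions. Weak lower semicontinuity of the norms shows that $V$ satisfies (22). Hence $T^*=\infty$.

**Return to $U$.** Recall that $2E_x=a_+-a_-$ and $2v=a_++a_-$. Therefore $U\in C([0,\infty);H^{300})$, with
$$\|U\|_{H^{300}}\lesssim X,\qquad \|U\|_{W^{25,\infty}}\lesssim\delta .$$
Finally,
$$\partial\Gamma E=\Gamma E_x+E_t,\qquad \Gamma\Lambda^{-1}v=\Lambda^{-1}\Gamma v-\Lambda^{-3}\partial v_t ,$$
so $\|\Gamma U\|_{H^{15}}\lesssim X$. The theorem now follows from (22). ∎
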